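\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{color}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\rr}[1]{\textcolor{red}{#1}}
\newcommand{\bb}[1]{\textcolor{blue}{#1}}
\newcommand{\fm}[2]{(\rr{#1}\,|\,\bb{#2})}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{On the families of a permutation:\\
Ocneanu's Theorem from Euler's Insertion, Used Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ocneanu proved that permutations correspond bijectively to ordered lists of
disjoint bicolored sets, called families, in a way which respects ascent
values, descent values and blocks. We give a short proof of the full
statement.

A permutation is determined by recording, for each letter, the first smaller
letter to its right. The restriction of this classical code to the descent
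values is again the code of a word, and cutting that word produces the
families. The argument has no case analysis, and no induction beyond the one
which sets up the code.
\end{abstract}

\section{Preintroduction}

Two notions carry this paper. A {\bf family} is a nonempty set of red numbers
together with a nonempty set of blue numbers, each red exceeding each blue.
The {\bf friend} of a letter in a permutation is the first smaller letter to
its right.

Color a letter of a permutation blue if its left neighbor is larger. Color
each remaining letter red if it has a friend, and leave it black otherwise.
Now read the blue letters from left to right, cut in front of each one which
is the friend of a red, and let every red join the piece containing its
friend. For instance,
\[
\rr{4}\ \rr{9}\ \bb{6}\ \rr{8}\ \bb{3}\ \bb{1}\ 2\ \rr{7}\ \bb{5}
\quad\longmapsto\quad
\fm{9}{6}\ \fm{48}{31}\ \fm{7}{5}.
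\]
We shall see that this rule produces every list of disjoint families in
$\overline n=\{1,\dots,n\}$ from exactly one permutation of $\overline n$.

\section{Introduction}

The main theorem of Ocneanu's paper \cite{O} is a bijection between
permutations and lists of families. It constructs all permutations with given
sets of values over and under the diagonal, and it expresses the Eulerian and
derangement numbers as positive sums of multinomials.

His proof follows the list of families while the letters $1,2,\dots,n$ are
inserted into the permutation. Along the way letters change color, families
split, and the parts slide to new places in the list. This requires an
entry/exit lemma, a stripping lemma, two algorithms with five cases each, and
a verification, case by case and in both orders, that the algorithms undo
each other.

We build no family until the permutation is complete. Its insertion history is
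then the map which sends each letter to its friend, and the blue letters form
the image of this map. A map carries its image into itself, so the blue
letters have an insertion history of their own. Decoding it gives the theorem.

The only tool is the classical Lemma~\ref{friend}, whose proof is included.
The bijection, with all its block properties, is Theorem~\ref{main}. Related
work is discussed in Section~\ref{comments}.

\subsection{The catalog metaphor}

In Ocneanu's library, books are numbered by date of arrival. Put them on one
shelf, and give each a card naming the nearest older book to its right. The
cards suffice to restore the shelf. If we take down all the books which no
card names, the cards of the remaining books are still correct. The library is
thus described by a shorter shelf, together with the cards of the books taken
down. A list of families is another way of writing these data.

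\section{Main theorem: the objects and their colors}

The terminology is that of \cite{O}.

\subsection{Blocks and cycles}

A {\bf word} on a finite set $S$ of positive integers lists each element of
$S$ once. A permutation of $\overline n$ in line notation is a word on
$\overline n$. A letter is a {\bf descent value} if it has a larger left
neighbor. All other letters, including the first, are {\bf ascent values}.

An {\bf anchor} is a letter smaller than all the letters to its right. Cutting
after every anchor divides a word into {\bf blocks}. The anchor which ends a
block is the minimum of that block and of all later ones. A block with one
letter is a {\bf singlet}. Every block begins with an ascent value, and every
nonsinglet block ends with a descent value. Hence
\begin{equation}\label{singlet}
\text{the singlets are the anchors which are not descent values.}
\end{equation}
We color the descent values {\bf blue}, the singlets {\bf black}, and the
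other ascent values {\bf red}.

Reading each block $w_1\dots w_p$ of a permutation $\pi$ as a cycle
$w_1\to\dots\to w_p\to w_1$ gives a permutation $\sigma$. This is a bijection,
the inverse of the classical {\bf cycle transform}, because the cycles of
$\sigma$ can be written in just one way with their minima last and in
increasing order. A value $\sigma(i)$ is {\bf over}, {\bf under} or {\bf on}
the diagonal according as $\sigma(i)>i$, $\sigma(i)<i$ or $\sigma(i)=i$. In a
nonsinglet block we have $w_1=\sigma(w_p)>w_p$, and $w_j=\sigma(w_{j-1})$ for
$j>1$. So the red, blue and black letters of $\pi$ are respectively the values
of $\sigma$ over, under and on the diagonal.

\subsection{Registries and patterns}

We write a family with reds $A$ and blues $B$ as $(A\,|\,B)$. Thus $A$ and $B$
are nonempty finite sets with $\min A>\max B$. A {\bf registry} is a finite
sequence, possibly empty, of pairwise disjoint families; in \cite{O} this is a
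stripped registry. Its {\bf support} is the set of all its reds and blues. Its
{\bf blocks} are found by cutting after the family which contains the smallest
element, and repeating on the families to the right of the cut.

The {\bf pattern} of a word or a registry is obtained by renaming its elements
$1,2,\dots$ in increasing order, with colors unchanged.

\section{The counting theorems}

The two statements below are Theorems 4.1 and 5.1 of \cite{O}. We deduce them
from the bijection at the end of Section~\ref{structure}.

\begin{thm}\label{count}
Let $A,B\subseteq\overline n$ be disjoint. The permutations of $\overline n$
whose values over the diagonal form $A$, and whose values under the diagonal
form $B$, are in bijection with the pairs of ordered set partitions
$(A_1,\dots,A_r)$ of $A$ and $(B_1,\dots,B_r)$ of $B$, of any common length
$r$, such that $\min A_i>\max B_i$ for every $i$.
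\end{thm}

\noindent{\bf An example.} For $A=\{2,4,5\}$ and $B=\{1,3\}$ in $\overline 5$,
a case also worked out in \cite{O}, our correspondence is the following.
\[
\begin{array}{c|c|c}
\text{registry} & \pi & \sigma\\ \hline
\fm{2}{1}\,\fm{45}{3} & 21453 & 21453\\
\fm{45}{3}\,\fm{2}{1} & 24531 & 24153\\
\fm{24}{1}\,\fm{5}{3} & 24153 & 24513\\
\fm{5}{3}\,\fm{24}{1} & 25341 & 25413\\
\fm{25}{1}\,\fm{4}{3} & 25143 & 25431\\
\fm{4}{3}\,\fm{25}{1} & 24351 & 24531
\end{array}
\]

\subsection{Eulerians and derangements}

Let $k,l\ge1$. The Eulerian number $E_{k,l}$ counts the permutations of
$\overline{k+l-1}$ which, with a $0$ attached at each end, have $k$ rising and
$l$ falling adjacent pairs. The derangement number $D_{k,l}$ counts the
permutations of $\overline{k+l}$ with $k$ values over and $l$ values under the
diagonal. Put
\[
N^{[r]}_{k,l}=\sum\frac{(k+l)!}{(k_1+l_1)!\cdots(k_r+l_r)!}\,
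\frac1{r_1!\cdots r_p!}.
\]
The sum runs over the multisets of $r$ pairs $(k_i,l_i)$ of positive integers
with sum $(k,l)$, and $r_1,\dots,r_p$ are the multiplicities of the distinct
pairs.

\begin{thm}\label{multi}
We have $\displaystyle E_{k,l}=\sum_{r\ge1}(r-1)!\,N^{[r]}_{k,l}$ and
$\displaystyle D_{k,l}=\sum_{r\ge1}r!\,N^{[r]}_{k,l}$.
\end{thm}

\subsection{Comments}\label{comments}

Lists of sets, each carrying a number between $1$ and its size minus $1$, have
appeared several times. They underlie Gessel's hook factorization \cite{G}.
Kim and Zeng \cite{KZ} obtained them from derangements, by splitting cycles
first into unimodal and then into prime cycles, and Foata and Han \cite{FH}
extended that construction to words with repeated letters. Recently Gaiffi and
Interdonato \cite{GI} obtained them by a greedy factorization into reverse
waves. These results are stated for numbers of inversions, excedances or
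descents, while Theorem~\ref{count} prescribes sets of values.

Two papers on Genocchi numbers come closer. Registries with given reds and
blues are essentially the complete Callan sequences of a Ferrers shape, which
B\'enyi and Nagy \cite{BN} put in bijection with Dumont-like permutations. We
have not compared their map with the one used here. Lin and Yan \cite{LY}
matched D-cycles with cycles having only even-odd drops, by moving letters from
one slope to another in the manner of Foata and Strehl \cite{FS}. On a single
block our rule agrees with their map, once families are written as decreasing
words, cycles are read backwards, and colors take the place of parities. Their
construction rests on checking that the order of the moves is immaterial, that
the result has the required form, and that the opposite moves invert it.

What we contribute is the proof of Ocneanu's theorem by restriction of a code,
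which needs neither these checks nor a factorization lemma. The code itself is
old. It is the mirror image of the correspondence between permutations and
increasing trees in \cite[Section 1.5]{S}, and the use of the image of such a
map as an Eulerian statistic goes back at least to Dumont \cite{D}. The word
``friend'' is Ocneanu's.

\section{The structure of a permutation: from friends to families}
\label{structure}

\subsection{The friend lemma}

{\bf Definition.} A {\bf code} on $S$ is a map $f:S\to S\cup\{0\}$ with
$f(x)<x$ for all $x$. The code of a word sends each letter to its friend, the
first smaller letter to its right. It sends the letters with no friend, which
are the anchors, to $0$.

\begin{lem}[the friend lemma]\label{friend}
Every code on $S$ is the code of exactly one word on $S$. The nonzero values
of the code are the descent values of that word.
\end{lem}

\begin{proof}
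The largest letter is nobody's friend, so deleting or inserting it leaves the
rest of the code unchanged. Its own code value is its right neighbor, or $0$
if it is last, so the possible values correspond exactly to the places where
it can be inserted. The first statement follows by induction on $|S|$.

A descent value is the friend of its left neighbor. Conversely, if $y$ is the
friend of $x$, then $x$ and all letters between $x$ and $y$ exceed $y$. One of
these is the left neighbor of $y$.
\end{proof}

\subsection{The bijection}

The following is Theorem 7.3 of \cite{O}, together with the statement on
colors which accompanies it there. The map $\cR$ is defined below on all
words.

\begin{thm}\label{main}
The map $\cR$ is a bijection from the permutations of $\overline n$ onto the
registries with support contained in $\overline n$. It has the following
properties.
\begin{itemize}
\item[(a)] The reds and blues of $\cR(\pi)$ are the reds and blues of $\pi$.
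\item[(b)] $\cR(\pi)$ is the concatenation, in order, of the images of the
blocks of $\pi$. A singlet has empty image. The image of a nonsinglet block
$w$ is a block of $\cR(\pi)$ with the same support as $w$, and its pattern is
the image of the pattern of $w$.
\end{itemize}
\end{thm}

\noindent{\bf From permutation to registry.} Let $\beta$ be the subword of
blue letters of $\pi$. Start a new piece of $\beta$ at each friend of a red
letter. Let $B_i$ be the set of letters of the $i$-th piece, and $A_i$ the set
of reds whose friend lies in $B_i$. Put
$\cR(\pi)=((A_1\,|\,B_1),\dots,(A_r\,|\,B_r))$.

\medskip
\noindent{\bf From registry to permutation.} Write each of $B_1,\dots,B_r$ in
decreasing order, and concatenate them into a word $\beta$. Extend the code of
$\beta$ to $\overline n$ by sending the elements of $A_i$ to $\max B_i$, and
the numbers outside the support to $0$. Let $\pi$ be the permutation with this
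code.

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf Bijectivity and colors.} Fix disjoint sets $A,B,C$, possibly empty, with
union $\overline n$. We show that the following data determine one another.
\begin{itemize}
\item[(i)] A permutation $\pi$ with reds $A$, blues $B$ and singlets $C$.
\item[(ii)] A code $f$ on $\overline n$ whose set of nonzero values is $B$,
and which vanishes everywhere on $C$ and nowhere on $A$.
\item[(iii)] A map $g:A\to B$ with $g(a)<a$ for all $a$, and a word $\beta$ on
$B$ in which every letter outside $g(A)$ is a descent value.
\item[(iv)] A registry with reds $A$ and blues $B$.
\end{itemize}

(i)$\leftrightarrow$(ii). This is the friend lemma on $\overline n$, together
with \eqref{singlet}.

(ii)$\leftrightarrow$(iii). Such an $f$ consists of a map $g=f|_A:A\to B$ with
$g(a)<a$, and a code $f|_B$ on $B$. The only condition linking them is that
every element of $B$ outside $g(A)$ be a value of $f|_B$. Apply the friend
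lemma on $B$, and let $\beta$ be the word with code $f|_B$.

(iii)$\leftrightarrow$(iv). The condition on $\beta$ says that it is a
concatenation of decreasing pieces whose first letters are exactly the
elements of $g(A)$. Giving these pieces is the same as giving an ordered set
partition $(B_1,\dots,B_r)$ of $B$, with first letters $\max B_i$. Giving a
map $g$ from $A$ onto these maxima is the same as giving the ordered set
partition of $A$ into the fibers $A_i=g^{-1}(\max B_i)$. The condition
$g(a)<a$ now reads $\min A_i>\max B_i$.

All friends in $\pi$ are blue, so the blue subword of $\pi$ has code $f|_B$,
and is therefore $\beta$. The passages from (i) to (iv) and back are thus the
two maps described above. Letting $A,B,C$ vary proves bijectivity and (a).

\smallskip
{\bf Blocks.} A block begins with an ascent value and ends with its minimum.
So the colors of its letters, and the friends of its reds, are the same in the
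block alone as in $\pi$. A singlet contributes nothing to $\cR(\pi)$. In a
nonsinglet block the first blue letter is the friend of its left neighbor,
which is red, so it starts a piece of $\beta$. Hence no family meets two
blocks, and $\cR(\pi)$ is the concatenation of the images of the blocks.

The image of a nonsinglet block uses all its letters, and its last family
contains the anchor, which is its last blue letter. This anchor is the minimum
of the block and of all later ones, so these images are precisely the blocks
of $\cR(\pi)$. Finally, the definition of $\cR$ only compares letters, so it
commutes with increasing relabelings. This proves (b).
\end{proof}

\noindent{\bf An example.} The permutation of the Preintroduction has the code
\[
\begin{array}{c|ccccccccc}
x & \rr{4} & \rr{9} & \bb{6} & \rr{8} & \bb{3} & \bb{1} & 2 & \rr{7} & \bb{5}\\
\hline
f(x) & 3 & 6 & 3 & 3 & 1 & 0 & 0 & 5 & 0
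\end{array}
\]
The blue columns are the code of $\beta=6315$. The reds have the friends
$6,3,5$, so the pieces are $6$, $31$, $5$, and the registry is
$\fm{9}{6}\,\fm{48}{31}\,\fm{7}{5}$. Conversely, this registry gives $\beta$
and the friends of the reds, and hence the whole code. Inserting $1,\dots,9$
in turn, each immediately before its friend, or at the end if it has none, we
recover
\[
1,\ 12,\ 312,\ 4312,\ 43125,\ 463125,\ 4631275,\ 46831275,\ 496831275.
\]

\begin{proof}[Proof of Theorems~\ref{count} and~\ref{multi}]
Theorem~\ref{count} is Theorem~\ref{main}(a) composed with the cycle
transform.

A family is determined by its underlying set and its number of reds. So
$N^{[r]}_{k,l}$ counts the unordered partitions of $\overline{k+l}$ into $r$
families with $k$ reds and $l$ blues in all. Each such partition can be
ordered into a registry in $r!$ ways, which gives $D_{k,l}$.

Raising every letter by $1$ and appending the letter $1$ takes the
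permutations counted by $E_{k,l}$ bijectively to the permutations of
$\overline{k+l}$ with one block, $k$ reds and $l$ blues. By
Theorem~\ref{main}, these correspond to those of the above registries which
have $1$ in the last family. Each partition into $r$ families has $(r-1)!$
such orderings.
\end{proof}

\section{Conclusions}

A registry records two things about a permutation: the order of its blue
letters and the friends of its red letters. Euler's insertion, applied once to
all the letters and once to the blue ones, shows that these data determine the
permutation and that every registry occurs.

The bijection has all the properties asserted in Ocneanu's theorem, but it is
not his map. For $43521$ it gives the families $\fm{4}{3}$ and $\fm{5}{21}$,
where his algorithm gives $\fm{4}{31}$ and $\fm{5}{2}$. His further results on
recurrences, primitive permutations and decimal codes are not treated here.

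\end{document}
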